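\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\MCor}{MCor}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\bA}{\mathbb{A}}
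\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bcube}{\overline{\square}}

\begin{document}
\title[The motivic presentation of the de Rham-Witt complex]
{A short proof of the motivic presentation of the de Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koizumi and Miyazaki described the de Rham-Witt sheaves over a perfect field of odd characteristic in terms of $\bQ$-modulus pairs.
We prove their theorem by means of a splitting principle for finite correspondences and a comparison of weights.
The proof needs no residues, no explicit trace maps on de Rham-Witt forms, and no motivic Hasse-Arf theorem.
It also covers characteristic $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $T=\bA^1\setminus\{0\}$.
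By a theorem of Suslin-Voevodsky \cite[Theorem 3.4]{SV00}, Milnor $K$-theory can be recovered from finite correspondences to $T^q$ by discarding the degenerate ones and imposing $\bA^1$-homotopy.
The de Rham-Witt sheaves $W_n\Omega^q$ are not $\bA^1$-invariant, so a description of this kind must allow fewer homotopies.
Modulus pairs \cite{KMSY21}, \cite{KSY22} select such homotopies by bounding their behavior at infinity.

Koizumi-Miyazaki \cite{KM} found the right bound for $W_n\Omega^q$, using divisors with rational coefficients.
Over a field of characteristic $p>0$, they consider the modulus presheaves
\begin{align*}
\Gm^+&=\varinjlim_{\varepsilon>0}\Ztr(\bP^1,\varepsilon[0]+\varepsilon[\infty])/\mathbb{Z},\\
W_n^+&=\Bigl(\varinjlim_{\varepsilon>0}\Ztr(\bP^1,\varepsilon[0]+(p^{n-1}+\varepsilon)[\infty])\otimes\Zp\Bigr)\Big/\sum_{\ell\neq p}\operatorname{Im}({}^t\rho_\ell\circ\rho_\ell).
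\end{align*}
Here $\mathbb{Z}$ is embedded by $1\in T$, the index $\ell$ runs over primes, $\rho_\ell(x)=x^\ell$, and ${}^t\rho_\ell$ is the transposed correspondence.
Let $h_0$ denote the $0$-th Suslin homology with modulus (see \S\ref{ss:modulus}).
The aim of this paper is a simpler proof of the following statement, which for $p\geq3$ is the main theorem of \cite{KM}.

\begin{introtheorem}[Theorem \ref{thm:main}]
For every perfect field $k$ of characteristic $p>0$ and all $n\geq1$, $q\geq0$, we have
$$a_\Nis h_0(W_n^+\otimes\Gm^{+\otimes q})\simeq W_n\Omega^q$$
as Nisnevich sheaves with transfers, compatibly with products and with $d$, $R$, $F$, $V$.
\end{introtheorem}

We keep the two maps of \cite{KM}.
The left hand side is a Witt complex, so it receives a map $\theta$ from $W_n\Omega^q$.
The form $\sigma=[x]\dlog[y_1]\cdots\dlog[y_q]$ on $T^{q+1}$ gives a map $\eta$ in the other direction.
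Most of the work in \cite{KM} lies in three steps, and we replace each of them.

\begin{enumerate}
\item \emph{The maps are mutually inverse.}
In \cite{KM} this requires the compatibility of $\theta$ with transfers, which is proved by inductions on $q$, on $n$ and on the number of variables.
We show instead that sections of both sheaves are detected on dominant \'etale schemes.
Now every correspondence to a torus is generically a specialization of one that splits into graphs over such a scheme.
It is therefore enough to evaluate $\theta\eta$ and $\eta\theta$ on one section each.

\item \emph{The map $\eta$ kills homotopies.}
In \cite{KM} this uses R\"ulling's traces and residue theorem \cite{Rul07}, the agreement of these traces with the transfers, and a local estimate.
We observe that a homotopy gives a form on $X\times\bA^1$ whose growth at infinity has order less than $1/p^{n-1}$, whereas every non-constant monomial has weight at least $1/p^{n-1}$.

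\item \emph{The Witt complex structure.}
In \cite{KM} one first computes $h_0W_n^+$, through a motivic Hasse-Arf theorem and relative Picard groups.
We only need a map $W_n\to a_\Zar h_0W_n^+$.
This map and all the required relations come from one homotopy, the pencil $(1-t)f+tg$ spanned by two polynomials.
The parity of $p$ plays no role.
\end{enumerate}

No result of \cite{KM} is used.
Apart from generalities on cycles and Witt vectors, we quote the properties (W1)--(W3) of $W_n\Omega^q$ in \S\ref{ss:dRW} and the injectivity theorem for reciprocity presheaves (Theorem \ref{thm:inj}).
All of these are also inputs to \cite{KM}.
Of the transfers on $W_n\Omega^q$ we use only their existence.

Comparing cycles with de Rham-Witt forms through the universal property goes back to the work of R\"ulling \cite{Rul07} and Krishna-Park \cite{KP21} on additive higher Chow groups.
Presentations of $\Omega^q$ with integral moduli can be found in \cite{RSY22}, \cite{Koi22} and \cite{HS26}.
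The operations of \S\ref{ss:theta} are those of \cite{KM}, where special cases of the pencil also appear.
Computing transfers on a splitting cover is an idea of Suslin-Voevodsky \cite{SV96}, the use of an element of trace one is familiar from Galois cohomology, and the weights of \S\ref{ss:eta} are those of Deligne and Illusie \cite[I.2]{Ill79}.

The paper has four sections.
We collect the quoted results in \S\ref{sec:prelim} and prove the splitting principle in \S\ref{sec:split}.
In \S\ref{sec:symbols} we describe $h_0(W_n^+\otimes\Gm^{+\otimes q})$ by symbols, and in \S\ref{sec:dRW} we compare symbols with forms.

\subsection*{Notations and conventions}
\begin{itemize}
\item The field $k$ is perfect of characteristic $p>0$. For $n\geq1$ we put $m=p^{n-1}$.
\item $\Sm_k$ is the category of smooth separated $k$-schemes of finite type, and $\Cor_k$ is the category of finite correspondences between them.
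All presheaves take values in abelian groups. A morphism of presheaves on $\Sm_k$ is not required to respect transfers.
\item For a presheaf $G$ we write $G(A)=G(\Spec A)$. If $K$ is the function field of a connected $X\in\Sm_k$, then $G(K)$ is the stalk at the generic point.
\item The coordinates of $T^{q+1}$ are $(x;y)=(x;y_1,\dots,y_q)$. The coordinate of $\bA^1$ in a homotopy is $t$, and $i_0,i_1$ are the sections $t=0,1$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite correspondences}

Our reference is \cite{MVW}.
A closed subscheme of $X\times Y$ which is finite and flat over $X$ defines an element of $\Cor_k(X,Y)$, compatibly with base change in $X$.

Call $f\in\mathcal{O}(X)[u]$ a \emph{$T$-polynomial} if it is monic and $f(0)$ is a unit.
Its zero scheme defines a finite correspondence $X\to X\times T$, and hence a map
$$\Tr_f\colon G(X\times T)\to G(X)$$
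for each $G\in\PSh(\Cor_k)$.
This map commutes with base change in $X$ and with morphisms in $\PSh(\Cor_k)$.
The corresponding equalities of cycles give
\begin{equation}\label{eq:trace}
\begin{gathered}
\Tr_{fg}=\Tr_f+\Tr_g,\qquad \Tr_{u-a}\xi(u)=\xi(a),\\
\Tr_{u^{ij}-a}\xi(u)=\Tr_{w^i-a}\Tr_{u^j-w}\xi(u).
\end{gathered}
\end{equation}
For $\varphi\colon X\times T\to Y$ and $\xi\in G(Y)$, the section $\Tr_f\varphi^*\xi$ is the pullback of $\xi$ by the pushforward of the cycle $\{f=0\}$ to $X\times Y$.
Under $\Tr_f$ we may therefore compute $\varphi$ modulo $f$, and we may rescale $u$ by a unit on $X$.

\subsection{The de Rham-Witt complex}\label{ss:dRW}

Let $A$ be an $\mathbb{F}_p$-algebra and let $\bW_m(A)=1+sA[s]/(s^{m+1})$ be the group of big Witt vectors.
Each of its elements is uniquely a product $\prod_{j=1}^m(1-a_js^j)$, and
\begin{equation}\label{eq:projection}
\bW_m(A)\to W_n(A);\qquad \prod_j(1-a_js^j)\mapsto\sum_{i<n}V^i[a_{p^i}]
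\end{equation}
is a surjective homomorphism \cite[\S1]{Hes15}.
For a $T$-polynomial $f$ we put $\langle f\rangle=s^{\deg f}f(1/s)\in\bW_m(A)$.
Every element of $\bW_m(A)$ has this form, and $\langle fg\rangle=\langle f\rangle\langle g\rangle$.

\begin{definition}
A \emph{Witt complex} over $A$ consists of
\begin{enumerate}
\item an inverse system $(E_n^*,R)_{n\geq1}$ of commutative differential graded rings in which elements of odd degree have square zero,
\item graded ring homomorphisms $F\colon E_{n+1}^*\to E_n^*$ and graded additive maps $V\colon E_n^*\to E_{n+1}^*$, both commuting with $R$,
\item ring homomorphisms $\lambda\colon W_n(A)\to E_n^0$ commuting with $R$, $F$, $V$,
\end{enumerate}
subject to $FV=p$, $FdV=d$, $V(\xi\cdot F\xi')=V\xi\cdot\xi'$, and $Fd\lambda[a]=\lambda[a]^{p-1}d\lambda[a]$ for $a\in A$.
\end{definition}

A presheaf $G$ on $\Sm_k$ has \emph{global injectivity} if restriction to every dense open subset is injective.
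We use the following facts.
\begin{enumerate}
\item[(W1)] $W_\bullet\Omega^*(A)$ is the initial Witt complex over $A$, and $W_n\Omega^*(A)$ is generated by $W_n(A)$ as a differential graded ring \cite[\S1]{LZ04}.
\item[(W2)] $W_n\Omega^q$ is an \'etale sheaf on $\Sm_k$ with global injectivity \cite[I.1.14, I.3.9]{Ill79}.
\item[(W3)] $W_n\Omega^q$ has a structure of presheaf with transfers \cite[Theorem 5 and Appendix B]{KSY16}.
\end{enumerate}
We write $\dlog[a]=[a]^{-1}d[a]$ and
$$\sigma=\sigma(x;y)=[x]\dlog[y_1]\cdots\dlog[y_q]\in W_n\Omega^q(T^{q+1}).$$

\subsection{$\bQ$-modulus pairs}\label{ss:modulus}

We recall the definitions that enter the statement of the theorem.
An object of $\MCor_k^\bQ$ is a pair $\mathcal{Y}=(Y,D)$, where $Y$ is proper over $k$, $D$ is a positive rational multiple of an effective Cartier divisor, and $Y^\circ=Y\setminus|D|$ is smooth.
A morphism $(Y,D)\to(Y',D')$ is a finite correspondence $Y^\circ\to Y'^\circ$ such that $D\geq D'$ on the normalized closure of each component.
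The tensor product is $(Y\times Y',D\times Y'+Y\times D')$, and it is extended to presheaves by colimits.
Let $\bcube=(\bP^1,[\infty])$, and let $\omega_!$ be the left Kan extension along $\mathcal{Y}\mapsto Y^\circ$.
For $P\in\PSh(\MCor_k^\bQ)$ one sets
$$h_0P=\omega_!\Coker\bigl(i_0^*-i_1^*\colon P(-\otimes\bcube)\to P\bigr)\in\PSh(\Cor_k).$$
This functor preserves colimits. On representable presheaves it is given by
\begin{equation}\label{eq:h0}
h_0\Ztr(\mathcal{Y})(X)=\Cor_k(X,Y^\circ)\big/\textstyle\sum_Z\mathbb{Z}\,(i_0^*Z-i_1^*Z),
\end{equation}
where $Z$ runs over the prime correspondences $X\times\bA^1\to Y^\circ$ such that $t^*[\infty]\geq D$ on the normalized closure of $Z$ in $X\times\bP^1\times Y$.

To see this, write $X=\overline{X}\setminus|\Sigma|$ with $\overline{X}$ proper and $\Sigma$ an effective Cartier divisor.
On a normal variety over $\overline{X}$, an inequality of divisors that holds over $X$ holds everywhere once a large multiple of $\Sigma$ is added to the larger side.
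Hence $\omega_!P(X)=\varinjlim_NP(\overline{X},N\Sigma)$ for representable $P$, and then for all $P$ by passing to colimits.
The same remark applied to homotopies gives \eqref{eq:h0}.
For integral $D$ this is also the formula \cite[Lemma 2.2.2]{KSY22} for the functor $h_0$ considered there.

\begin{theorem}[Kahn-Saito-Yamazaki]\label{thm:inj}
Let $\mathcal{Y}$ be a proper modulus pair with integral divisor, and let $G\in\PSh(\Cor_k)$ be a quotient of $h_0\Ztr(\mathcal{Y})\otimes\Zp$.
Then the Zariski sheafification $a_\Zar G$ has global injectivity.
\end{theorem}

Indeed, $G$ has reciprocity by \cite[Theorems 1 (2) and 2 (1)]{KSY22}, since reciprocity passes to quotients.
So \cite[Theorem 6 (2)]{KSY16} applies.

\section{A splitting principle}\label{sec:split}

\begin{definition}
A Zariski sheaf $G$ on $\Sm_k$ has \emph{\'etale injectivity} if $G(X)\to G(U)$ is injective for every dominant \'etale morphism $U\to X$.
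\end{definition}

By (W2), the sheaf $W_n\Omega^q$ has \'etale injectivity.

\begin{lemma}\label{lem:teich}
Let $X\in\Sm_k$. On a suitable dominant \'etale $X$-scheme, any given finite set of sections of $W_n$ becomes a set of sums of Teichm\"uller lifts of units.
\end{lemma}

\begin{proof}
It is enough to treat one element of $W_n(K)$ with $K$ a separably closed field.
Lift it to $1+c_1s+\dots+c_ms^m\in\bW_m(K)$, take $N>m$ prime to $p$, and put
$$f=u^N+c_1u^{N-1}+\dots+c_mu^{N-m}+c.$$
The derivative of $f$ is nonzero and independent of $c$, so $f$ is separable for all but finitely many $c\in K^\times$.
For such a $c$ we have $f=\prod(u-a_i)$ with $a_i\in K^\times$, and $\langle f\rangle$ maps to $\sum[a_i]$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $G$ be a Zariski sheaf with \'etale injectivity.
\begin{enumerate}
\item If a morphism $\delta\colon\Ztr(T^N)\to G$ of presheaves on $\Sm_k$ kills $\id_{T^N}$, then $\delta=0$.
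\item If a morphism $\delta\colon W_n\Omega^q\to G$ of presheaves on $\Sm_k$ kills $\sigma$, then $\delta=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By naturality $\delta$ kills all graphs of morphisms.
A correspondence that is generically \'etale over its source becomes a sum of graphs after a dominant \'etale base change, so it is killed as well.

Now let $Z\colon X\to T^N$ be any prime correspondence, with $X$ connected. We are free to shrink $X$.
The generic fiber of $Z$ is a closed point of $\bA^N_{k(X)}$.
Adjoining its coordinates one at a time, we see that its ideal is generated by polynomials
$$f_i=u_i^{e_i}+\sum_{j_1<e_1,\dots,j_i<e_i}c_{i,j}\,u_1^{j_1}\cdots u_i^{j_i}\qquad(1\leq i\leq N).$$
Regard the $c_{i,j}$ as coordinates on an affine space over $k$.
The same equations define a subscheme $\mathcal{Z}$ which is finite and free over this space.
Let $B$ be the open subset over which the fibers of $\mathcal{Z}$ lie in $T^N$.
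Then $\mathcal{Z}\in\Cor_k(B,T^N)$, and after shrinking $X$ we have $Z=c^*\mathcal{Z}$ for a morphism $c\colon X\to B$.
Some geometric fiber of $\mathcal{Z}\to B$ is \'etale: take each $f_i$ to be a separable polynomial in $u_i$ alone with nonzero roots.
As $B$ is irreducible, $\mathcal{Z}$ is generically \'etale over $B$.
Hence $\delta(Z)=c^*\delta(\mathcal{Z})=0$.

(2) By (W1) and Lemma \ref{lem:teich}, any section of $W_n\Omega^q$ becomes, on a dominant \'etale scheme, a sum of forms
$$[a_0]\,d[a_1]\cdots d[a_q]=\sigma(a_0a_1\cdots a_q;a_1,\dots,a_q)$$
in which the $a_i$ are units. These are pullbacks of $\sigma$.
\end{proof}

\section{Symbols}\label{sec:symbols}

\subsection{Generators and relations}

Put
$$H_n^q=h_0(W_n^+\otimes\Gm^{+\otimes q}),\qquad M_n^q=a_\Zar H_n^q.$$
By \eqref{eq:h0}, $H_n^q$ is a quotient of $\Ztr(T^{q+1})\otimes\Zp$.
For units $a,b_1,\dots,b_q$ on $X$, the \emph{symbol} $\{a;b_1,\dots,b_q\}\in H_n^q(X)$ is the class of the morphism $X\to T^{q+1}$ that they define.
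For $q=0$ we write $\{a\}$.
Thus $\{x;y\}$ is the class of the identity.

\begin{definition}
A prime correspondence $Z\colon X\times\bA^1\to T^{q+1}$ is \emph{$n$-admissible} if
\begin{equation}\label{eq:adm}
p^{n-1}v(x)>v(t)
\end{equation}
for every discrete valuation $v$ of $k(Z)$ which has a center on $X$ and satisfies $v(t)<0$.
\end{definition}

The condition does not change if $k(Z)$ is replaced by a finite extension, and \eqref{eq:adm} is automatic when $v(x)\geq0$.

\begin{lemma}\label{lem:presentation}
As a presheaf of $\Zp$-modules with transfers, $H_n^q$ is presented by the generator $\{x;y\}$ and the following relations:
\begin{enumerate}
\item[(S1)] $\{x;y\}|_{y_i=1}=0$ for $1\leq i\leq q$;
\item[(S2)] $\Tr_{u^\ell-x}\{u;y\}=0$ for every prime $\ell\neq p$;
\item[(S3)] $i_0^*Z^*\{x;y\}=i_1^*Z^*\{x;y\}$ for every $n$-admissible $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $h_0$ and $\otimes$ preserve colimits.
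The quotient in the definition of $\Gm^+$ gives (S1).
The quotient in the definition of $W_n^+$ gives (S2): since $\rho_\ell\circ{}^t\rho_\ell=\ell$ is invertible in $\Zp$, the endomorphisms ${}^t\rho_\ell\circ\rho_\ell$ and ${}^t\rho_\ell$ of $\Ztr(T)\otimes\Zp$ have the same image.

By \eqref{eq:h0}, the remaining relations come from those $Z$ for which
\begin{equation}\label{eq:modulus}
t^*[\infty]\geq m\,x^*[\infty]+\varepsilon\,\partial
\end{equation}
holds on the normalized closure $\overline{Z}$ for some $\varepsilon>0$.
Here $\partial$ is the pullback of the reduced boundary of $T^{q+1}$ in $(\bP^1)^{q+1}$.
Suppose that \eqref{eq:modulus} holds.
A valuation $v$ as in the definition has a center on $\overline{Z}$, because $\overline{Z}$ is proper over $X$.
If $v(x)<0$, we get $v(t)\leq(m+\varepsilon)v(x)<mv(x)$. So $Z$ is $n$-admissible.
Conversely, if $Z$ is $n$-admissible, then $t^*[\infty]-m\,x^*[\infty]$ has positive multiplicity along each of the finitely many components of $t^*[\infty]$.
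These contain the support of $\partial$, since $Z$ is finite over $X\times\bA^1$.
Hence \eqref{eq:modulus} holds for small $\varepsilon$.
\end{proof}

From (S2) and \eqref{eq:trace} we obtain, for any unit $a$,
\begin{equation}\label{eq:nonpower}
\Tr_{u^j-a}\{u\}=0\qquad\text{if } j\notin\{1,p,p^2,\dots\}.
\end{equation}

\subsection{Pencils of polynomials}

\begin{lemma}\label{lem:pencil}
Let $f,g$ be $T$-polynomials over $X$ of the same degree $N$ with $f(0)=g(0)$.
\begin{enumerate}
\item If $a$ is a unit on $X$ and $b_1,\dots,b_q$ are units on $X\times T$, then $\Tr_f\{a;b\}=\Tr_g\{a;b\}$ in $H_n^q(X)$.
\item If $\deg(f-g)<N-m$, then $\Tr_f\{u\}=\Tr_g\{u\}$ in $H_n^0(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $(1-t)f+tg$ is a $T$-polynomial over $X\times\bA^1$.
Push its cycle forward by $(a;b)$ in case (1) and by $u$ in case (2).
By (S3), it is enough to check \eqref{eq:adm} on each component of this cycle.
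In case (1) we have $v(a)=0$.
In case (2) we may suppose that $v(u)<0$.
The equation $f(u)=t\cdot(f-g)(u)$ then gives $Nv(u)\geq v(t)+(N-m-1)v(u)$, and so $mv(u)>(m+1)v(u)\geq v(t)$.
\end{proof}

\begin{corollary}\label{cor:symbols}
The symbol $\{a;b_1,\dots,b_q\}$ is multilinear and alternating in $b_1,\dots,b_q\in\mathcal{O}(X)^\times$.
Moreover,
\begin{equation}\label{eq:norm}
\Tr_{u^p-b_1}\{a;u,b_2,\dots,b_q\}=\{a;b_1,b_2,\dots,b_q\}.
\end{equation}
\end{corollary}

\begin{proof}
We apply Lemma \ref{lem:pencil} (1) to symbols having $u$ among the last $q$ entries. By (S1), a factor $u-1$ contributes nothing to their traces.
The pair $(u-b)(u-b')$, $(u-bb')(u-1)$ gives multilinearity.
The pair
$$f=u^p-b,\qquad g=(u-b)(u-1)^{p-1}$$
gives \eqref{eq:norm}; note that $(-1)^{p-1}=1$ in $k$, also for $p=2$.
Finally, the symbols $\{a;\dots,u,\dots,u^p,\dots\}$ and $\{a;\dots,u,\dots,b,\dots\}$ have the same image under $\Tr_f$, and hence under $\Tr_g$.
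This says that $p\xi=\xi$ for $\xi=\{a;\dots,b,\dots,b,\dots\}$.
As $p-1$ is a unit of $\Zp$, we get $\xi=0$.
\end{proof}

\begin{corollary}\label{cor:lambda}
For a smooth $k$-algebra $A$, there is a natural homomorphism $\widetilde\lambda\colon\bW_m(A)\to H_n^0(A)$ such that $\widetilde\lambda\langle f\rangle=\Tr_f\{u\}$ for all $T$-polynomials $f$.
\end{corollary}

\begin{proof}
Suppose that $\langle f\rangle=\langle g\rangle$.
Choose $i,j>m$, neither a power of $p$, with $i+\deg f=j+\deg g$.
Replace $f$ by $(u^i+g(0))f$ and $g$ by $(u^j+f(0))g$.
This changes neither their classes in $\bW_m(A)$ nor, by \eqref{eq:nonpower}, the traces of $\{u\}$.
Lemma \ref{lem:pencil} (2) now applies, so $\widetilde\lambda$ is well defined. It is additive by \eqref{eq:trace}.
\end{proof}

\section{Symbols and the de Rham-Witt complex}\label{sec:dRW}

\subsection{From forms to symbols}\label{ss:theta}

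\begin{lemma}\label{lem:operations}
The following formulas define morphisms in $\PSh(\Cor_k)$:
\begin{align*}
H_n^q\otimes H_n^r&\to H_n^{q+r},&\{x;y\}\cdot\{x';y'\}&=\{xx';y,y'\},\\
d\colon H_n^q&\to H_n^{q+1},&d\{x;y\}&=\{x;x,y\},\\
R\colon H_{n+1}^q&\to H_n^q,&R\{x;y\}&=\{x;y\},\\
F\colon H_{n+1}^q&\to H_n^q,&F\{x;y\}&=\{x^p;y\},\\
V\colon H_n^q&\to H_{n+1}^q,&V\{x;y\}&=\Tr_{u^p-x}\{u;y\}.
\end{align*}
\end{lemma}

\begin{proof}
We check that the right hand sides satisfy (S1)--(S3).
For the product we treat one factor at a time, regarding the coordinates of the other as units on the base.
Relation (S1) is clear.
On a homotopy, the five operations replace $v(x)$ by $v(x)$, $v(x)$, $v(x)$, $pv(x)$ and $v(x)/p$ respectively.
In each case \eqref{eq:adm} for the source implies \eqref{eq:adm} for the target, which gives (S3).
Relation (S2) is clear for $R$, and it holds for $F$ and $V$ because ${}^t\rho_\ell$ commutes with $\rho_p$ and with ${}^t\rho_p$.
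For the product and for $d$ we have
\begin{gather*}
\Tr_{u^\ell-x}\{ux';y,y'\}=\Tr_{u^\ell-xx'^\ell}\{u;y,y'\}=0,\\
\ell\Tr_{u^\ell-x}\{u;u,y\}=\Tr_{u^\ell-x}\{u;u^\ell,y\}=\Tr_{u^\ell-x}\{u;x,y\}=0.\qedhere
\end{gather*}
\end{proof}

Pulling back along the diagonal makes $H_n^*(X)$ a graded ring with unit $\{1\}$.

\begin{lemma}\label{lem:etale}
The sheaf $M_n^q$ has \'etale injectivity.
Consequently, a morphism $M_n^q\to M_n^r$ of sheaves on $\Sm_k$ which kills $\{x;y\}$ is zero.
\end{lemma}

\begin{proof}
Theorem \ref{thm:inj}, applied to the modulus pair with $\varepsilon=1$, gives global injectivity.
It remains to show that $H_n^q(K)\to H_n^q(L)$ is injective for a finite separable extension $L/K$ of function fields.
We have $\Nm_{L/K}(1+bs^j)\equiv1+\Tr_{L/K}(b)s^j$ modulo $s^{j+1}$, and the field trace is surjective.
So the norm $\bW_m(L)\to\bW_m(K)$ is surjective.
Choose a $T$-polynomial $f$ over $L$ with $\langle\Nm_{L/K}f\rangle=1-s$, and put $e=\Tr_f\{u\}\in H_n^0(L)$.
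The transfer $\Tr_{L/K}$ on $H_n^*$ is the pushforward of zero-cycles, so Corollary \ref{cor:lambda} gives
$$\Tr_{L/K}(e)=\Tr_{\Nm_{L/K}f}\{u\}=\{1\}.$$
By the projection formula for zero-cycles, $\xi=\Tr_{L/K}(e\cdot\xi_L)$ for all $\xi\in H_n^q(K)$.
This proves the first assertion.
The second follows from Proposition \ref{prop:split} (1), since $\Ztr(T^{q+1})\otimes\Zp\to M_n^q$ is locally surjective.
\end{proof}

\begin{proposition}\label{prop:theta}
For a smooth $k$-algebra $A$, the groups $M_\bullet^*(A)$ form a Witt complex over $A$, naturally in $A$.
The resulting morphism $\theta\colon W_n\Omega^q\to M_n^q$ of Zariski sheaves satisfies $\theta(\sigma)=\{x;y\}$.
\end{proposition}

\begin{proof}
By the Yoneda lemma, a multilinear identity among the operations of Lemma \ref{lem:operations} may be checked on the generators.
Clearly the product is associative, $R$ and $F$ are ring homomorphisms, and $R$ commutes with $d$, $F$, $V$.
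Corollary \ref{cor:symbols} gives graded commutativity and, for $\xi=\{x;y\}$ and $\xi'=\{x';y'\}$,
\begin{align*}
dd\xi&=\{x;x,x,y\}=0,\\
d(\xi\cdot\xi')&=\{xx';x,y,y'\}+\{xx';x',y,y'\}=d\xi\cdot\xi'+(-1)^q\xi\cdot d\xi',\\
FV\xi&=\Tr_{u^p-x}\{x;y\}=p\xi,\\
FdV\xi&=\Tr_{u^p-x}\{x;u,y\}=d\xi,\\
V(\xi\cdot F\xi')&=\Tr_{u^p-xx'^p}\{u;y,y'\}=\Tr_{u^p-x}\{ux';y,y'\}=V\xi\cdot\xi'.
\end{align*}
For odd $q$, squaring is an additive morphism $M_n^q\to M_n^{2q}$ which kills $\{x;y\}$. It is zero by Lemma \ref{lem:etale}.

To construct $\lambda$ we may assume that $A$ is a domain.
If $j$ is not a power of $p$, then $\widetilde\lambda(1-as^j)=0$ in $M_n^0(A)$ for all $a\in A$.
Indeed, for $a\neq0$ we may invert $a$ by global injectivity and use \eqref{eq:nonpower}.
So $\widetilde\lambda$ factors through \eqref{eq:projection} and induces an additive map $\lambda\colon W_n(A)\to M_n^0(A)$.
For a unit $a$ we have
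$$\lambda[a]=\{a\},\qquad\lambda V[a]=\Tr_{u^p-a}\{u\}=V\{a\}.$$
Hence $\lambda$ is multiplicative and commutes with $R$, $F$, $V$ on Teichm\"uller lifts of units.
By Lemmas \ref{lem:teich} and \ref{lem:etale}, the same holds on all Witt vectors.
In the last axiom we may again assume that $a$ is a unit, and then both $Fd\lambda[a]$ and $\lambda[a]^{p-1}d\lambda[a]$ equal $\{a^p;a\}$.

Now (W1) provides $\theta$.
We have $\theta(\dlog[y_i])=\{y_i^{-1}\}\cdot\{y_i;y_i\}=\{1;y_i\}$, and therefore $\theta(\sigma)=\{x;y\}$.
\end{proof}

\subsection{From symbols to forms}\label{ss:eta}

The next lemma says that a form of slow growth on the affine line is constant.

\begin{lemma}\label{lem:weights}
Let $A$ be a smooth $k$-algebra, let $\omega(t)\in W_n\Omega^q(A[t])$, and let $a,b$ be positive integers with $p\nmid b$ and $b>ma$.
If $[z]^a\omega(z^{-b})\in W_n\Omega^q(A[z^{\pm1}])$ comes from $A[z]$, then $\omega$ comes from $A$.
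\end{lemma}

\begin{proof}
A \emph{monomial} in $z$ is a product of factors $V^j[cz^i]$ and $dV^j[cz^i]$, where $c\in A$, $i\in\mathbb{Z}$ and $0\leq j<n$.
Its \emph{weight} is the sum of the numbers $i/p^j$, and lies in $\frac1m\mathbb{Z}$.
The $V$-filtration shows that the $V^j[cz^i]$ with $i\geq0$ generate the group $W_n(A[z])$.
By (W1), every form on $A[z]$ is thus a linear combination of monomials in which all exponents $i$ are nonnegative.

Different weights are independent. That is, if $\sum_\kappa\omega_\kappa=0$ is a finite sum in $W_n\Omega^q(A[z^{\pm1}])$ and $\omega_\kappa$ is a combination of monomials of weight $\kappa$, then every $\omega_\kappa$ vanishes.
To prove this, take a root of unity $\zeta$ of prime order $\ell\neq p$, with $\ell$ so large that the $\zeta^\kappa$ which occur are distinct.
By \'etale injectivity we may replace $A$ by $A\otimes_kk(\zeta)$.
We have $V^j[c\zeta^iz^i]=[\zeta^{i/p^j}]V^j[cz^i]$ and $d[\zeta]=0$.
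So the automorphism $z\mapsto\zeta z$ acts $W_n(k(\zeta))$-linearly and multiplies $\omega_\kappa$ by $[\zeta^\kappa]$.
These eigenvalues differ by units, and the claim follows.

Write $\omega=\omega'+\omega''$, where $\omega'$ comes from $A$ and $\omega''$ is a combination of monomials in $t$ of weight at least $1/m$.
Then $[z]^a\omega''(z^{-b})$ is a combination of monomials of weight at most $a-b/m<0$.
By hypothesis it also comes from $A[z]$, so it is zero.
Since $[z]$ is a unit and $z\mapsto z^{-b}$ is a dominant \'etale morphism $T\to\bA^1$, we conclude that $\omega''=0$.
\end{proof}

We also need a projection formula.
For $\alpha\in\Cor_k(Y,T^{q+1})$ and a unit $c$ on $Y$, let $c\cdot\alpha$ be the image of $\alpha$ under the automorphism $x\mapsto cx$ of $Y\times T^{q+1}$. Then
\begin{equation}\label{eq:scaling}
(c\cdot\alpha)^*\sigma=[c]\,\alpha^*\sigma.
\end{equation}
Indeed, it is enough to pull $\alpha$ back to $Y\times T$ and take for $c$ the coordinate of $T$.
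The difference of the two sides is then a morphism $\Ztr(T^{q+1})\to W_n\Omega^q(-\times T)$ of presheaves on $\Sm_k$.
It kills the identity, so it vanishes by Proposition \ref{prop:split} (1).

\begin{proposition}\label{prop:eta}
There is a morphism $\eta\colon H_n^q\to W_n\Omega^q$ in $\PSh(\Cor_k)$ with $\eta\{x;y\}=\sigma$.
\end{proposition}

\begin{proof}
By (W3) and Lemma \ref{lem:presentation}, we must verify (S1)--(S3) for $\sigma$.
Relation (S1) is clear.
Relation (S2) can be checked on an \'etale cover that splits $u^\ell-x$, where it follows from $\sum_{\zeta^\ell=1}[\zeta]=0$.

For (S3), let $Z\colon X\times\bA^1\to T^{q+1}$ be $n$-admissible, with $X$ connected, and put $\omega=Z^*\sigma$ and $K=k(X)$.
By global injectivity it is enough to show that $\omega$ comes from $X$ after $X$ is shrunk.
The field $k(Z)$ has finitely many places $v$ over $K$ with $v(t)<0$, and $v(x)>v(t)/m$ at each of them.
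If $a$ is a large multiple of $p$ and $b=ma+1$, we therefore have
\begin{equation}\label{eq:slope}
v(x)>\frac ab\,v(t)
\end{equation}
at all these places.

Let $Z'$ be the base change of $Z$ along the \'etale morphism $X\times T\to X\times\bA^1$ given by $t=z^{-b}$.
It is reduced.
Let $C$ be the normalization of $X\times\Spec k[z]$ in the ring of rational functions of $Z'$.
Its generic fiber $C_K$ is a regular curve.
Since $k$ is perfect, we can shrink $X$ so that $C$ is smooth over $k$.

The form $\tau=\sigma(z^ax;y)$ is defined on the part of $C$ where $z\neq0$.
We claim that it is regular at each point of $C_K$ where $z=0$.
Let $v$ be the valuation at such a point and $\pi$ a uniformizer.
By \eqref{eq:slope} we have $v(z^ax)=v(x)-\frac abv(t)>0$, so $[z^ax]$ is a multiple of $[\pi]$.
Writing each $y_i$ as a unit times a power of $\pi$, we get
$$\dlog[y_1]\cdots\dlog[y_q]=\beta+\dlog[\pi]\,\beta'$$
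with $\beta$ and $\beta'$ regular.
The claim follows from $[\pi]\dlog[\pi]=d[\pi]$.
By (W2), $\tau$ extends to a neighborhood of $C_K$.
After shrinking $X$ to a suitable $\Spec A$, it extends to all of $C$.

The transfer of $\tau$ along the finite morphism $C\to\Spec A[z]$ is a form on $A[z]$.
Over $A[z^{\pm1}]$ the scheme $C$ is the normalization of $Z'$.
By \eqref{eq:scaling}, this form therefore restricts to
$$(z^a\cdot Z')^*\sigma=[z]^a\,Z'^*\sigma=[z]^a\omega(z^{-b}).$$
Lemma \ref{lem:weights} shows that $\omega$ comes from $A$.
\end{proof}

\subsection{Comparison}

\begin{theorem}\label{thm:main}
For every perfect field $k$ of characteristic $p>0$ and all $n\geq1$, $q\geq0$, the morphism $\eta$ induces an isomorphism
$$a_\Nis h_0(W_n^+\otimes\Gm^{+\otimes q})\xrightarrow{\ \sim\ }W_n\Omega^q$$
in $\Sh_\Nis(\Cor_k)$. These isomorphisms respect products, $d$, $R$, $F$ and $V$.
\end{theorem}

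\begin{proof}
Propositions \ref{prop:theta} and \ref{prop:eta} give morphisms of Zariski sheaves
$$\theta\colon W_n\Omega^q\to M_n^q,\qquad\eta\colon M_n^q\to W_n\Omega^q$$
which exchange $\sigma$ and $\{x;y\}$.
Then $\eta\theta-\id$ vanishes by Proposition \ref{prop:split} (2), and $\theta\eta-\id$ vanishes by Lemma \ref{lem:etale}.
So the morphism $\eta\colon H_n^q\to W_n\Omega^q$ of presheaves with transfers becomes invertible after Zariski sheafification, and hence after Nisnevich sheafification.
It respects the operations because its inverse $\theta$ is a morphism of Witt complexes.
\end{proof}

\end{document}
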